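\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\modc}{\mathsf{mod}}
\DeclareMathOperator{\fd}{\mathsf{fd}}
\DeclareMathOperator{\Fac}{\mathsf{Fac}}
\DeclareMathOperator{\Sub}{\mathsf{Sub}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\brick}{\mathsf{brick}}
\DeclareMathOperator{\Con}{\mathsf{Con}}
\DeclareMathOperator{\con}{\mathsf{con}}
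\DeclareMathOperator{\jirr}{\mathsf{j\text{-}Irr}}
\DeclareMathOperator{\mirr}{\mathsf{m\text{-}Irr}}
\newcommand{\TT}{\mathscr{T}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\UU}{\mathscr{U}}
\newcommand{\Tors}{\mathsf{T}}
\newcommand{\Torf}{\mathsf{F}}
\newcommand{\Db}{\mathsf{D}^{\mathrm b}}

\begin{document}
\title[Weak order and preprojective algebras via one formula]
{Lattice structure of Weyl groups via Crawley-Boevey's dimension formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iyama, Reading, Reiten and Thomas described the irreducible elements and the
lattice congruences of the weak order on a simply laced Weyl group in terms of
modules over the preprojective algebra. We give a short, self-contained proof
of their four main theorems, over an arbitrary field. It rests on
Crawley-Boevey's formula for $\dim\Ext^1$, applied to quotients of projective
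modules. Mizuno's classification of torsion classes and the congruence
uniformity of the weak order are obtained along the way. No reflection
functors, tilting theory, mutation or polygons are used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a Dynkin diagram of type $A$, $D$ or $E$ and a field $k$. Two objects
attached to these data are the Weyl group $W$, ordered by the right weak order,
and the preprojective algebra $\Pi$. They are linked by the ideals of
\cite{IR,BIRS}: if $w=s_{i_1}\cdots s_{i_r}$ is reduced, then
\[I(w):=I_{i_1}\cdots I_{i_r},\qquad\text{where } I_i:=\Pi(1-e_i)\Pi .\]
To an arrow $a\colon x\to y$ of the Hasse quiver of $W$ (so $x$ covers $y$) one
attaches the \emph{layer} $L(a):=I(y)/I(x)$ \cite{AIRT}, and also the smallest
lattice congruence $\con(a)=\con(x,y)$ identifying $x$ and $y$. Iyama, Reading,
Reiten and Thomas \cite{IRRT} discovered that each of these determines the
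other. The purpose of this paper is to give a simpler proof of their four main
theorems, which we now state with the same numbering. Modules are taken up to
isomorphism, and standard terms are recalled in Section~\ref{prelim}.

The first theorem matches the irreducible objects of the two theories.

\begin{theorem}\label{bijections}
Let $j$ range over the join-irreducible elements of $W$, with lower cover
$j_*$, and let $m$ range over the meet-irreducible elements, with upper cover
$m^*$.
\begin{enumerate}[\rm(a)]
\item Both $j\mapsto I(j_*)/I(j)$ and $m\mapsto I(m)/I(m^*)$ are bijections
onto the layers of $\Pi$.
\item Both $j\mapsto\con(j,j_*)$ and $m\mapsto\con(m^*,m)$ are bijections onto
the join-irreducible congruences of $W$.
\item The map $m\mapsto M(m):=I(m)e_i$, where $m^*=ms_i$, is a bijection onto
the indecomposable $\tau$-rigid $\Pi$-modules.
\item The map $j\mapsto J(j):=(\Pi/I(j))e_i$, where $j_*=js_i$, is a bijection
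onto the indecomposable $\tau^-$-rigid $\Pi$-modules.
\end{enumerate}
\end{theorem}

The second theorem says which modules occur as layers. A \emph{brick} is a
module whose endomorphism ring is a division ring, and a \emph{stone} is a
brick without self-extensions. Write $\widehat\Pi$ for the preprojective
algebra of the extended Dynkin diagram. A finite-dimensional
$\widehat\Pi$-module $L$ is \emph{$2$-spherical} if
$\Hom_{\Db(\fd\widehat\Pi)}(L,L[p])$ is one-dimensional for $p=0,2$ and
vanishes for all other $p$.

\begin{theorem}\label{layers}
For a $\Pi$-module $L$, it is equivalent to be a layer, to be a brick, to be a
stone, and to be $2$-spherical over $\widehat\Pi$. Such a module has
$\End_\Pi(L)=k$.
\end{theorem}

The third theorem compares two labellings of the Hasse quiver.

\begin{theorem}\label{labellings}
For every arrow $a$ there is a unique join-irreducible $j\in W$ with
$\con(a)=\con(j,j_*)$, and $L(a)\simeq I(j_*)/I(j)$.
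\end{theorem}

The fourth theorem compares two orders. The \emph{forcing order} on
join-irreducible elements puts $j\le j'$ when $\con(j,j_*)\le\con(j',j'_*)$.
Two layers $A,C$ form a \emph{doubleton} if $\Ext^1_\Pi(A,C)$ and
$\Ext^1_\Pi(C,A)$ have dimension one and the middle terms of both non-split
extensions are layers. The \emph{doubleton extension order} is generated by the
relations $A>B$ and $C>B$, where $B$ is either of these middle terms. It is
antisymmetric, because $B$ has larger dimension than $A$ and $C$.

\begin{theorem}\label{isom}
Under the bijection $j\mapsto I(j_*)/I(j)$, the forcing order corresponds to
the doubleton extension order.
\end{theorem}

The maps which \cite[Theorem 4.1]{IRRT} adds to these statements are recovered
in Remark~\ref{diagram}. We do not revisit the explicit descriptions in types
$A$ and $D$ given in that paper.

The proof in \cite{IRRT} moves bricks and doubletons to simple modules by
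autoequivalences of $\Db(\fd\widehat\Pi)$. It also uses Mizuno's classification
of torsion classes \cite{Mi}, mutation of support $\tau$-tilting modules
\cite{AIR}, congruence uniformity of $W$ \cite{CLM}, and the description of
forcing by polygons \cite{Re}. The shortest later route known to us is through
general results on finite-dimensional algebras: the brick labelling of
\cite{BCZ,DIRRT}, the correspondence between bricks and $\tau$-rigid modules of
\cite{DIJ}, and \cite[Theorem 4.30]{DIRRT}, which describes forcing by
doubletons for suitable $\tau$-tilting finite algebras. That route still
requires Mizuno's theorem, $\tau$-tilting theory and polygonality.

None of these results is assumed here. For a left ideal $U$ of $\Pi$, put
$\wt U=\rho-[\Pi/U]$, where $\rho$ is the sum of the fundamental weights and
brackets denote dimension vectors. Crawley-Boevey's formula \cite{CB} gives
\[\dim\Hom_\Pi(U,X)-\dim\Hom_\Pi(X,\Pi/U)=(\wt U,[X])\]
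for every module $X$. Taking $X=\Pi/U$ shows that $U$ is the torsion part of
$\Pi$ for some torsion pair exactly when $\wt U$ has the same length as $\rho$.
Taking $X$ simple shows that multiplication by $I_i$ either fixes such an ideal
or reflects its weight. Taking $X$ to be a brick then classifies the torsion
pairs and identifies the layers. For congruences, the one substantial step is
Lemma~\ref{split}, which extracts a doubleton from any brick that is cut by a
torsion pair. It allows us to write down every congruence of $W$ directly.

Apart from textbook material, we quote two facts. One is the
Auslander--Smal\o\ criterion, which restates $\tau$-rigidity in terms of
$\Ext^1$. The other is the $2$-Calabi--Yau property of $\widehat\Pi$, needed
only to interpret the word ``$2$-spherical''. Crawley-Boevey's formula is
reproved in a few lines.

Several ingredients have earlier sources. Uniqueness of modules of extremal
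weight is known from quiver varieties; see Nakajima \cite{Na}, Savage--Tingley
\cite{SaT} and Baumann--Kamnitzer \cite[Section~3]{BK}. The last paper already
applies Crawley-Boevey's formula to a framed module and a simple module, and
Lemma~\ref{reflect} is a variant of its argument. The relation between torsion
pairs, chambers and bricks is studied through stability in \cite{BKT,Th,DST}.
Lemma~\ref{root} is the classical argument with a positive definite form. The
labelling of covers by bricks and the proof of Proposition~\ref{irr} follow the
ideas of \cite{BCZ,DIRRT}, and the first step of Lemma~\ref{ideal} is
\cite[Lemma 5.2]{IRRT}. What we offer is the derivation of the whole picture
from the displayed identity, together with the direct construction of
congruences in Section~\ref{order}.

\section{Preliminaries}\label{prelim}

\subsection{Lattices}
An \emph{arrow} $x\to y$ of a finite lattice is a pair in which $x$ covers $y$.
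An element is \emph{join-irreducible} if it has exactly one lower cover, and
\emph{meet-irreducible} if it has exactly one upper cover. A \emph{congruence}
is an equivalence relation compatible with $\vee$ and $\wedge$. It
\emph{contracts} $x\to y$ if $x\equiv y$. Congruence classes are intervals.
Hence, in the lattice of congruences, $\Theta\le\Theta'$ holds if and only if
$\Theta'$ contracts every arrow that $\Theta$ contracts.

\subsection{Roots and the weak order}
Let $\alpha_i$ be the simple roots, and let $(-,-)$ be the invariant scalar
product with $(\alpha_i,\alpha_i)=2$, so that
$s_i\lambda=\lambda-(\lambda,\alpha_i)\alpha_i$. A non-zero vector $\beta$ of
the root lattice has $(\beta,\beta)\ge2$, with equality exactly for roots. Let
$(\omega_i)$ be the basis dual to $(\alpha_i)$ and put $\rho=\sum_i\omega_i$.
Then $(w\rho,\beta)\ne0$ for every $w\in W$ and every root $\beta$. Set
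\[\inv(w)=\{\beta \text{ a positive root}\mid (w\rho,\beta)<0\}.\]
We use the following standard facts \cite{BB}. We have $v\le w$ if and only if
$\inv(v)\subseteq\inv(w)$, if and only if $\ell(w)=\ell(v)+\ell(v^{-1}w)$. The
inequality $ws_i>w$ is equivalent to $w\alpha_i>0$, and in that case
$\inv(ws_i)=\inv(w)\sqcup\{w\alpha_i\}$. The arrows of $W$ are the pairs
$ws_i\to w$ of this form.

\subsection{Torsion pairs}
Modules are finite-dimensional left modules. We abbreviate
$\hom=\dim_k\Hom$ and $\ext=\dim_k\Ext^1$. Perpendicular categories are taken
with respect to $\Hom$, and $\Fac X$ and $\Sub X$ consist of the quotients and
the submodules of the modules $X^r$.

A \emph{torsion class} is a class $\TT$ closed under quotients and extensions.
It belongs to a unique \emph{torsion pair} $(\TT,\FF)$, meaning that
$\FF=\TT^\perp$ and $\TT={}^\perp\FF$. Each module $X$ has a unique submodule in
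$\TT$, its \emph{torsion part}, such that the quotient, its \emph{torsion-free
part}, lies in $\FF$. The smallest torsion class containing $X$ is
$\Tors(X)={}^\perp(X^\perp)$, and the smallest torsion-free class containing
$X$ is $\Torf(X)=({}^\perp X)^\perp$.

\begin{lemma}\label{findbrick}
Let $\TT$ be a torsion class and $\FF'$ any torsion-free class. Every non-zero
module in $\TT\cap\FF'$ has a quotient which is a brick in $\TT\cap\FF'$.
\end{lemma}

\begin{proof}
If the module is not a brick, replace it by the image of a non-zero,
non-invertible endomorphism. This image lies in $\TT\cap\FF'$ and has smaller
dimension.
\end{proof}

A module $M$ is \emph{$\tau$-rigid} if $\Hom(M,\tau M)=0$. By
\cite[Proposition 5.8]{AS}, this is equivalent to $\Ext^1(M,\Fac M)=0$. In that
case $\Fac M$ is a torsion class. Indeed, given $0\to X\to E\to Y\to0$ with
$X,Y\in\Fac M$, a surjection $M^r\to Y$ lifts to $E$, so $E$ is a quotient of
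$X\oplus M^r$. Dually, $M$ is \emph{$\tau^-$-rigid} if and only if
$\Ext^1(\Sub M,M)=0$, and then $\Sub M$ is a torsion-free class.

\subsection{Preprojective algebras}
Replace each edge of the diagram by two opposite arrows $c,c^*$, with
$c^{**}=c$, and choose signs $\epsilon(c)=-\epsilon(c^*)\in\{\pm1\}$. Then
$\Pi$ is the path algebra of this quiver modulo $\sum_c\epsilon(c)cc^*$. It is
finite-dimensional and self-injective, and its simple modules are the
one-dimensional modules $S_i=\Pi/I_i$. For a module $X$ put $X_i=e_iX$ and
$[X]=\sum_i(\dim_kX_i)\alpha_i$.

The anti-automorphism of $\Pi$ fixing each $e_i$ and exchanging $c$ with $c^*$
turns the $k$-dual into an exact self-duality $D$ of $\modc\Pi$. It sends a
torsion pair $(\TT,\FF)$ to $(D\FF,D\TT)$. The word ``dually'' will refer
to $D$.

\begin{lemma}[{\cite[Lemma 1]{CB}}]
For all $\Pi$-modules $X$ and $Y$,
\begin{equation}\label{CB}
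([X],[Y])=\hom(X,Y)+\hom(Y,X)-\ext(X,Y).
\end{equation}
In particular $\ext(X,Y)=\ext(Y,X)$.
\end{lemma}

\begin{proof}
We recall the argument, which works over any field. Consider the complex
\[\bigoplus_i\Hom_k(X_i,Y_i)\xrightarrow{d^0}
\bigoplus_c\Hom_k(X_{s(c)},Y_{t(c)})\xrightarrow{d^1}
\bigoplus_i\Hom_k(X_i,Y_i),\]
where $d^0(f)_c=Y_cf_{s(c)}-f_{t(c)}X_c$ and
$d^1(g)_i=\sum_{t(c)=i}\epsilon(c)(Y_cg_{c^*}+g_cX_{c^*})$. Its Euler
characteristic is $([X],[Y])$, and $H^0=\Hom(X,Y)$. The matrices
$\left(\begin{smallmatrix}Y_c&g_c\\0&X_c\end{smallmatrix}\right)$ define a
$\Pi$-module exactly when $d^1g=0$, whence $H^1=\Ext^1(X,Y)$. For linear maps
$h_i\colon Y_i\to X_i$ we have
\[\sum_i\tr\bigl(h_i\,d^1(g)_i\bigr)=
\sum_c\epsilon(c)\tr\bigl(g_c(X_{c^*}h_{t(c)}-h_{s(c)}Y_{c^*})\bigr).\]
So $h$ annihilates the image of $d^1$ exactly when it is a homomorphism, and
$H^2$ is dual to $\Hom(Y,X)$.
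\end{proof}

\begin{lemma}\label{root}
If $B$ is a brick, then $\End(B)=k$, $\Ext^1(B,B)=0$, and $[B]$ is a positive
root.
\end{lemma}

\begin{proof}
Put $d=\hom(B,B)$. Each $B_i$ is a vector space over the division ring
$\End(B)$, so $[B]=d\beta$ with $\beta\neq0$ in the root lattice. By
\eqref{CB}, $2d-\ext(B,B)=d^2(\beta,\beta)\ge2d^2$. This forces $d=1$,
$\ext(B,B)=0$ and $(\beta,\beta)=2$.
\end{proof}

\section{Weights of submodules of projectives}\label{weights}

In this section we identify $W$ with the lattice of torsion pairs. For a
projective module $P$, define the vector $\omega_P$ by
$(\omega_P,[X])=\hom(P,X)$. Thus $\omega_{\Pi e_i}=\omega_i$ and
$\omega_\Pi=\rho$. The \emph{weight} of a submodule $U\subseteq P$ is
\[\wt U:=\omega_P-[P/U].\]
We call $U$ \emph{extremal} if $\Hom(U,P/U)=0$.

\begin{lemma}\label{key}
Let $U$ be a submodule of a projective module $P$.
\begin{enumerate}[\rm(a)]
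\item $\hom(U,X)-\hom(X,P/U)=(\wt U,[X])$ for every module $X$.
\item $U$ is extremal if and only if $(\wt U,\wt U)=(\omega_P,\omega_P)$.
\item If $U$ is extremal, then no other submodule of $P$ has weight $\wt U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $N=P/U$. The exact sequence
\[0\to\Hom(N,X)\to\Hom(P,X)\to\Hom(U,X)\to\Ext^1(N,X)\to0\]
and \eqref{CB} give $\hom(U,X)=(\omega_P,[X])+\hom(X,N)-([N],[X])$, which is
(a).

Let $U'\subseteq P$ be a submodule and put $N'=P/U'$. By (a),
\begin{align*}
(\omega_P,\omega_P)-(\wt U,\wt U')&=(\wt U,[N'])+(\omega_P,[N])\\
&=\hom(U,N')+\bigl(\hom(P,N)-\hom(N',N)\bigr).
\end{align*}
The last bracket is the rank of the restriction map $\Hom(P,N)\to\Hom(U',N)$.
Therefore
\[\hom(U,N')\le(\omega_P,\omega_P)-(\wt U,\wt U')\le\hom(U,N')+\hom(U',N).\]
The case $U'=U$ is (b). If $U$ is extremal and $\wt U'=\wt U$, then the middle
term vanishes. Hence $\Hom(U,P/U')=0$, so $U\subseteq U'$. As $U$ and $U'$ have
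the same dimension, (c) follows.
\end{proof}

\begin{lemma}\label{reflect}
Let $U\subseteq P$ be extremal of weight $\lambda$, and let $i$ be a vertex.
\begin{enumerate}[\rm(a)]
\item If $(\lambda,\alpha_i)\ge0$, then $I_iU$ is extremal of weight
$s_i\lambda$.
\item If $S_i$ embeds in $P/U$, then some $U'\supsetneq U$ is extremal of
weight $s_i\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $p=\hom(U,S_i)$ and $q=\hom(S_i,P/U)$. Then $p-q=(\lambda,\alpha_i)$ by
Lemma~\ref{key}(a). Also $pq=0$, since a non-zero composite $U\to S_i\to P/U$
would exist otherwise. In case (a) we get $p=(\lambda,\alpha_i)$. Since
$U/I_iU\simeq S_i^p$, the weight of $I_iU$ is $\lambda-p\alpha_i=s_i\lambda$.
In case (b) we get $q=-(\lambda,\alpha_i)>0$, and the preimage $U'$ of the
submodule $S_i^q\subseteq P/U$ has weight $\lambda+q\alpha_i=s_i\lambda$. Both
submodules are extremal by Lemma~\ref{key}(b), because $s_i$ preserves lengths.
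\end{proof}

\begin{proposition}\label{ideals}
The ideal $I(w)$ is independent of the reduced word for $w$. For every
projective $P$, the submodule $I(w)P$ is extremal of weight $w\omega_P$. Every
extremal submodule of $\Pi$ is of the form $I(w)$.
\end{proposition}

\begin{proof}
Fix a reduced word for $w$ and argue by induction on its length. Removing the
first letter gives $w=s_iv$ with $v^{-1}\alpha_i>0$, so
$(v\omega_P,\alpha_i)=(\omega_P,v^{-1}\alpha_i)\ge0$. By
Lemma~\ref{reflect}(a), $I_iI(v)P$ is extremal of weight $w\omega_P$. For
$P=\Pi$, Lemma~\ref{key}(c) shows that the result depends only on $w$.

Starting from any extremal $U\subseteq\Pi$, repeated use of
Lemma~\ref{reflect}(b) leads to $\Pi$, whose weight is $\rho$. So
$\wt U=w\rho$ for some $w$, and $U=I(w)$ by Lemma~\ref{key}(c).
\end{proof}

Define a torsion pair by
\[\TT(w):=\Tors(I(w)),\qquad\FF(w):=I(w)^\perp .\]
Since $I(w)$ is extremal, $\Pi/I(w)$ lies in $\FF(w)$, and so $I(w)P$ is the
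torsion part of any projective $P$. Lemma~\ref{key}(a) now reads
\begin{equation}\label{sign}
(w\omega_P,[X])=
\begin{cases}
\hom(I(w)P,X)\ge0&\text{if }X\in\TT(w),\\
-\hom(X,P/I(w)P)\le0&\text{if }X\in\FF(w).
\end{cases}
\end{equation}
For an arrow $a\colon ws_i\to w$ we have $I(ws_i)=I(w)I_i$. The layer $L(a)$ is
a quotient of $I(w)$ and a submodule of $\Pi/I(ws_i)$, so
\begin{equation}\label{layer}
L(a)\in\TT(w)\cap\FF(ws_i),\qquad [L(a)]=w\rho-ws_i\rho=w\alpha_i .
\end{equation}
For $l\ne i$ we have $I_ie_l=\Pi e_l$. Consequently
\begin{equation}\label{summand}
I(ws_i)e_l=I(w)e_l\quad(l\ne i),\qquad L(a)\simeq I(w)e_i/I(ws_i)e_i .
\end{equation}

We can now reprove the classification of torsion pairs due to Mizuno \cite{Mi}.

\begin{theorem}\label{mizuno}
Every torsion pair in $\modc\Pi$ equals $(\TT(w),\FF(w))$ for a unique
$w\in W$, and $v\le w$ if and only if $\FF(v)\subseteq\FF(w)$. In particular,
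$W$ is a lattice, with
\[\TT(v\vee w)=\TT(v)\cap\TT(w),\qquad\FF(v\wedge w)=\FF(v)\cap\FF(w).\]
\end{theorem}

\begin{proof}
Let $(\TT,\FF)$ be a torsion pair. The torsion part of $\Pi$ is extremal, so it
equals some $I(w)$, and then $\TT(w)\subseteq\TT$. If this inclusion were
strict, $\TT\cap\FF(w)$ would be non-zero and would contain a brick $B$ by
Lemma~\ref{findbrick}. Then $\Hom(I(w),B)=0=\Hom(B,\Pi/I(w))$, so
$(w\rho,[B])=0$ by Lemma~\ref{key}(a). This is impossible, as $[B]$ is a root.

If $v\le w$, then $I(w)=I(v)I(v^{-1}w)\in\Fac I(v)$, so
$\FF(v)\subseteq\FF(w)$. Conversely, assume $\FF(v)\subseteq\FF(w)$ and let
$\beta\in\inv(v)$. By \eqref{layer}, $\beta=[L(a)]$ for an arrow $a$ in a
maximal chain from the identity to $v$, and $L(a)\in\FF(v)\subseteq\FF(w)$. So
$\beta\in\inv(w)$ by \eqref{sign}. Thus $v\le w$. This also gives uniqueness.
\end{proof}

\begin{example}
In type $A_2$ we have $\rho=\alpha_1+\alpha_2$. Write $P_i=\Pi e_i$. The chain
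$e<s_1<s_1s_2<s_1s_2s_1$ gives the ideals
$P_1\oplus P_2\supset S_2\oplus P_2\supset S_2\supset0$. Their weights are
$\rho,\alpha_2,-\alpha_1,-\rho$, and the layers are $S_1,P_2,S_2$. The radical
of $\Pi$ has weight $0$ and is not extremal.
\end{example}

\section{Layers and bricks}\label{bricks}

Here we prove Theorem~\ref{layers} and Theorem~\ref{bijections}(a). We call
$L(a)$ the \emph{label} of the arrow $a$.

\begin{proposition}\label{label}
The label $L$ of an arrow $x\to y$ is the only brick in $\TT(y)\cap\FF(x)$.
Every non-zero module in $\TT(y)\cap\FF(x)$ has $L$ as a quotient.
\end{proposition}

\begin{proof}
By Lemma~\ref{root} and \eqref{sign}, a brick $B$ in $\TT(y)\cap\FF(x)$ has
$[B]\in\inv(x)\setminus\inv(y)$. So $[B]=[L]$ by \eqref{layer}. By
Lemma~\ref{findbrick}, every non-zero module in $\TT(y)\cap\FF(x)$ has such a
brick as a quotient, and thus has dimension at least $\dim L$. Moreover
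$\Hom(I(y),B)\ne0=\Hom(I(x),B)$, so there is a non-zero map $L\to B$. Its image
lies in $\TT(y)\cap\FF(x)$ and hence has dimension at least $\dim L=\dim B$.
The map is therefore an isomorphism. As $L\neq0$ lies in $\TT(y)\cap\FF(x)$, at
least one such $B$ exists.
\end{proof}

It follows that $D$ induces an anti-automorphism of $W$ carrying the arrows
labelled $B$ to the arrows labelled $DB$. This justifies the dual statements
below.

For a brick $B$, Theorem~\ref{mizuno} provides elements $m_B,j_B\in W$ with
$\TT(m_B)=\Tors(B)$ and $\FF(j_B)=\Torf(B)$. Equivalently,
\begin{equation}\label{mj}
B\in\TT(w)\iff w\le m_B,\qquad B\in\FF(w)\iff w\ge j_B .
\end{equation}

\begin{proposition}\label{irr}
The map $B\mapsto m_B$ is a bijection from bricks to meet-irreducible elements,
with inverse $m\mapsto L(m^*\to m)$. Dually, $B\mapsto j_B$ is a bijection from
bricks to join-irreducible elements, with inverse $j\mapsto L(j\to j_*)$.
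\end{proposition}

\begin{proof}
Let $B$ be a brick. Consider the modules $X$ such that every non-zero map
$X\to B$ is surjective. They include $B$ and are closed under quotients and
extensions, so they include all of $\TT(m_B)$. Since $\TT(m_B)\ne0$, there is
an arrow $x=m_Bs_i\to m_B$. For any such arrow, the torsion part of $B$ with
respect to $\TT(x)$ is a proper submodule by \eqref{mj}, and it lies in
$\TT(m_B)$. Hence it is zero, that is, $B\in\FF(x)$. By
Proposition~\ref{label}, the arrow has label $B$. The equation
$[B]=m_B\alpha_i$ then determines $i$, so $m_B$ is meet-irreducible.

Conversely, let $m$ be meet-irreducible and let $B$ label $m^*\to m$. Then
$m\le m_B$ and $m^*\not\le m_B$ by \eqref{mj}, which forces $m=m_B$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{layers} and \ref{bijections}{\rm(a)}]
Layers are bricks by Proposition~\ref{label}. Proposition~\ref{irr} shows that
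bricks are layers and gives the two bijections. By Lemma~\ref{root}, bricks are
stones with endomorphism ring $k$.

The category $\modc\Pi$ is a full, extension-closed subcategory of
$\fd\widehat\Pi$. The $2$-Calabi--Yau property \cite[Section 4]{Ke} says that
$\Hom(X,Y[p])$ is dual to $\Hom(Y,X[2-p])$ in $\Db(\fd\widehat\Pi)$. So for a
$\Pi$-module $L$, the dimension of $\Hom(L,L[p])$ is $\hom(L,L)$ for $p=0,2$,
is $\ext(L,L)$ for $p=1$, and is zero otherwise. Hence $L$ is $2$-spherical
exactly when it is a stone with $\End(L)=k$.
\end{proof}

\section{Congruences and the doubleton extension order}\label{order}

The goal of this section is the following description of the lattice $\Con W$
of congruences. An \emph{order ideal} means a set of bricks closed downwards in
the doubleton extension order.

\begin{theorem}\label{congruences}
Sending a congruence to the set of labels of the arrows it contracts is an
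isomorphism from $\Con W$ to the lattice of order ideals. It sends $\con(a)$ to
the principal ideal generated by $L(a)$.
\end{theorem}

The first two lemmas show that the map is well defined and injective.

\begin{lemma}\label{contract}
Let $\Theta$ be a congruence with $v\equiv w$. If a brick $B$ lies in
$\TT(v)\setminus\TT(w)$ or in $\FF(v)\setminus\FF(w)$, then $\Theta$ contracts
every arrow labelled $B$.
\end{lemma}

\begin{proof}
By duality we may assume $B\in\TT(v)\setminus\TT(w)$. Put $m=m_B$. By
\eqref{mj}, $m=v\vee m\equiv w\vee m\ge m^*$, so $m\equiv m^*$. Let $x\to y$
have label $B$. Then \eqref{mj} gives $y=x\wedge m$ and $x=y\vee j_B$. It also
gives $j_B\le m^*$, because $B\in\FF(m^*)$. Thus $x\le m^*$, and
$y=x\wedge m\equiv x\wedge m^*=x$.
\end{proof}

In particular, $\Theta$ contracts either all or none of the arrows labelled
$B$. In the former case we say that $\Theta$ \emph{contracts} $B$.

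\begin{lemma}\label{ideal}
The bricks contracted by a congruence $\Theta$ form an order ideal.
\end{lemma}

\begin{proof}
Let $A,C$ be a doubleton, let $B$ be one of its two non-split extensions, and
suppose that $\Theta$ contracts $A$. The vectors $[A]$, $[C]$ and $[A]+[C]$ are
roots, so $([A],[C])=-1$. Since $\ext(A,C)=1$, formula \eqref{CB} gives
$\Hom(A,C)=0=\Hom(C,A)$.

By duality we may assume that the extension is $0\to A\to B\to C\to0$. Put
$m=m_A$, so that $m\equiv m^*$ and $\FF(m)=A^\perp$. Then
$C\in\FF(m)\subseteq\FF(m^*)$ and $A\in\FF(m^*)$, whence $B\in\FF(m^*)$. But
$B\notin\FF(m)$, as $B$ contains $A$. Now apply Lemma~\ref{contract}.
\end{proof}

Surjectivity depends on the next lemma.

\begin{lemma}\label{split}
Let $B$ be a brick lying in neither $\TT(w)$ nor $\FF(w)$. Then there is an
exact sequence $0\to A\to B\to C\to0$ in which $A,C$ is a doubleton and
$C\notin\TT(w)$.
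\end{lemma}

\begin{proof}
Put $m=m_B$ and $m^*=ms_i$. We first note that every proper quotient of $B$
lies in $\TT(m^*)$. Indeed, its torsion-free part with respect to $\FF(m^*)$
lies in $\TT(m)\cap\FF(m^*)$ and is smaller than $B$, so it vanishes by
Proposition~\ref{label}.

\emph{Choice of $C$.} The torsion-free part of $B$ with respect to $\FF(w)$ is
a non-zero proper quotient, so it lies in $\TT(m^*)\setminus\TT(w)$. Hence
$w\not\le m^*$, and we can choose an arrow $m^*s_l\to m^*$ with
$m^*s_l\le w\vee m^*$. Let $C$ be its label. Then $C$ lies in $\TT(m^*)$ but
not in $\TT(w\vee m^*)=\TT(w)\cap\TT(m^*)$. So $C\notin\TT(w)$.

\emph{A surjection $B\to C$.} We have $l\ne i$, so $m\alpha_l<0$ because $m$ is
meet-irreducible. On the other hand $[C]=ms_i\alpha_l>0$. Thus
$s_i\alpha_l\neq\alpha_l$, that is, $s_i\alpha_l=\alpha_i+\alpha_l$. Therefore
\[[B]=m\alpha_i,\qquad[C]=m\alpha_i+m\alpha_l,\qquad([B],[C])=1,\qquad
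\dim C<\dim B.\]
Since $C\in\TT(m^*)$ and $B\in\FF(m^*)$, we have $\Hom(C,B)=0$. So \eqref{CB}
gives $\hom(B,C)=1+\ext(B,C)$. By \eqref{summand} and \eqref{sign},
\[\hom(B,C)\le\hom(I(m)e_i,C)=(m\omega_i,[C])=1.\]
Hence $\hom(B,C)=1$ and $\ext(B,C)=\ext(C,B)=0$. The image of a non-zero map
$B\to C$ is a proper quotient of $B$, so it lies in
$\TT(m^*)\cap\FF(m^*s_l)$. By Proposition~\ref{label} it is all of $C$. Let
$A\ne0$ be the kernel.

\emph{The pair $A,C$ is a doubleton.} There are exact sequences
\begin{gather*}
\Hom(B,B)\to\Hom(A,B)\to\Ext^1(C,B)=0,\\
0\to\Hom(C,C)\to\Hom(B,C)\to\Hom(A,C)\to\Ext^1(C,C)=0.
\end{gather*}
The first gives $\hom(A,A)\le\hom(A,B)\le1$, so $A$ is a brick. The second
gives $\Hom(A,C)=0$. Also $\Hom(C,A)\subseteq\Hom(C,B)=0$. As
$([A],[C])=1-2=-1$, formula \eqref{CB} yields $\ext(A,C)=\ext(C,A)=1$.

One non-split extension is the brick $B$. Let $0\to C\to E\to A\to0$ be the
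other, and let $f\in\End(E)$. As $\Hom(C,A)=0$, the map $f$ preserves $C$ and
acts on it by a scalar $t$. So $f-t$ factors through a map $g\colon A\to E$.
The composite of $g$ with $E\to A$ is zero, since the sequence does not split.
Thus $g$ lands in $C$, and $g=0$. So $E$ is a brick. By Theorem~\ref{layers},
all four modules are layers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{congruences}]
By Lemmas~\ref{contract} and~\ref{ideal}, the map is an order embedding of
$\Con W$ into the lattice of order ideals. To prove surjectivity, take an order
ideal and let $\UU$ be the set of bricks outside it. We claim that
\begin{equation}\label{quotient}
\text{every }B\in\UU\setminus\TT(w)\text{ has a quotient in }\UU\cap\FF(w).
\end{equation}
This is clear if $B\in\FF(w)$. Otherwise Lemma~\ref{split} gives a proper
quotient $C\notin\TT(w)$ with $C>B$. Then $C\in\UU$, and the claim follows by
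induction on dimension.

From \eqref{quotient} and its dual we obtain
\[\UU\cap\TT(w)=\UU\cap{}^\perp\bigl(\UU\cap\FF(w)\bigr),\qquad
\UU\cap\FF(w)=\UU\cap\bigl(\UU\cap\TT(w)\bigr)^\perp .\]
So the two conditions
\[\UU\cap\TT(v)=\UU\cap\TT(w)\qquad\text{and}\qquad
\UU\cap\FF(v)=\UU\cap\FF(w)\]
define the same equivalence relation $v\equiv w$. By Theorem~\ref{mizuno}, the
first is compatible with joins and the second with meets. Hence $\equiv$ is a
congruence.

Let $x\to y$ be an arrow with label $L$. If $L\in\UU$, then $x\not\equiv y$,
because $L\in\TT(y)\setminus\TT(x)$. Conversely, if $x\not\equiv y$, then some
$B\in\UU$ lies in $\TT(y)\setminus\TT(x)$. By \eqref{quotient}, $B$ has a
quotient in $\UU\cap\TT(y)\cap\FF(x)$, and this quotient is $L$ by
Proposition~\ref{label}. So $\equiv$ contracts exactly the bricks of the given
ideal.

Finally, $\con(a)$ is the smallest congruence contracting $L(a)$, so it
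corresponds to the smallest ideal containing $L(a)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{bijections}{\rm(b)}, \ref{labellings} and
\ref{isom}]
The join-irreducible order ideals of a finite poset are the principal ones. So
by Theorem~\ref{congruences}, $L(a)\mapsto\con(a)$ is a well-defined
isomorphism from the layers, with the doubleton extension order, to the poset
of join-irreducible congruences. Composing it with the bijections of
Theorem~\ref{bijections}(a) gives all three statements.
\end{proof}

\section{Bijections with $\tau$-rigid modules}\label{rigid}

It remains to prove parts (c) and (d) of Theorem~\ref{bijections}. For
$X\in\TT(w)$ and $Y\in\FF(w)$ we have
\begin{equation}\label{ext}
\ext(I(w),X)=0,\qquad\ext(Y,\Pi/I(w))=0.
\end{equation}
Indeed, $\Ext^1(X,I(w))$ lies between $\Hom(X,\Pi/I(w))=0$ and
$\Ext^1(X,\Pi)=0$ in a long exact sequence, while $\Ext^1(\Pi/I(w),Y)$ is a
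quotient of $\Hom(I(w),Y)=0$. Now use the symmetry of $\ext$.

\begin{proof}[Proof of Theorem \ref{bijections}{\rm(c)} and {\rm(d)}]
(c) Let $m$ be meet-irreducible, and let $B$ label $m^*\to m$. By
\eqref{summand}, $M(m)$ has $B$ as a quotient. It is indecomposable, being a
non-zero submodule of $\Pi e_i$, whose socle is simple. It is $\tau$-rigid by
\eqref{ext}. Thus $\Fac M(m)$ is a torsion class containing $B$ and contained
in $\TT(m)=\Tors(B)$. So
\begin{equation}\label{fac}
\Fac M(m)=\TT(m)=\Tors(B),
\end{equation}
and $m\mapsto M(m)$ is injective.

Conversely, let $M$ be indecomposable and $\tau$-rigid, and write
$\Fac M=\TT(w)$. Embed $M$ in some $\Pi^r$. Then $M$ lies in the torsion part
$I(w)^r$. The quotient $X=I(w)^r/M$ belongs to $\TT(w)=\Fac M$, so
$\ext(X,M)=\ext(M,X)=0$. Hence $M$ is a summand of $I(w)^r$. Each $I(w)e_i$ is
indecomposable or zero, so $M\simeq I(w)e_i$ for some $i$. If $ws_l>w$ with
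$l\ne i$, then $M\in\TT(ws_l)\subsetneq\TT(w)$ by \eqref{summand}, which
contradicts $\Fac M=\TT(w)$. Since $\TT(w)\neq0$, the element $w$ has an upper
cover. So $w$ is meet-irreducible with $w^*=ws_i$, and $M\simeq M(w)$.

(d) By the dual of (c) and \eqref{fac}, $N\mapsto\Sub N$ is a bijection from
the indecomposable $\tau^-$-rigid modules to the classes $\FF(j)$ with $j$
join-irreducible. Let $B$ label $j\to j_*$. The module $J(j)$ contains $B$ by
\eqref{summand}, has a simple top, and is $\tau^-$-rigid by \eqref{ext}. So
$\Sub J(j)$ is a torsion-free class containing $B$ and contained in
$\FF(j)=\Torf(B)$, and therefore equals $\FF(j)$. Thus $J(j)$ is the module
corresponding to $\FF(j)$.
\end{proof}

\begin{remark}\label{diagram}
The remaining maps of \cite[Theorem 4.1]{IRRT} are now easy to account for. Let
$B$ be a brick, and put $m=m_B$, $M=M(m)$ and $J=J(j_B)$. We have seen that
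$\Fac M=\Tors(B)$ and $\Sub J=\Torf(B)$. By Theorem~\ref{mizuno} and
Proposition~\ref{irr}, these run exactly once through the join-irreducible
torsion classes and torsion-free classes.

The brick $B$ is the top of $M$ as a module over the local ring $\End(M)$. To
see this, let $\pi\colon M\to B$ be the projection. Its kernel $I(m^*)e_i$ lies
in $\TT(m)=\Fac M$, so it is a sum of images of non-invertible endomorphisms of
$M$. Conversely, a non-invertible $f\in\End(M)$ is nilpotent. Since
$\hom(M,B)=(m\omega_i,m\alpha_i)=1$, the map $\pi f$ is a scalar multiple of
$\pi$, and so $\pi f=0$. Dually, $B$ is the socle of $J$ over $\End(J)$.

Finally, by Lemma~\ref{root}, the modules filtered by $B$ form the category
$\add B$ of direct sums of copies of $B$. It is wide (closed under kernels,
cokernels and extensions), and $B$ is its only simple object. Conversely, if a
wide subcategory has only one simple object, then that object is a brick and
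filters all the others. So $B\mapsto\add B$ is a bijection onto the wide
subcategories with one simple object.
\end{remark}

\end{document}
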